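\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\link}{lk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Smoothing components of Stanley-Reisner tori]{A short proof of the
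smoothing theorem for equivelar Stanley-Reisner tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christophersen's description of the smoothing
components and the discriminant for the Stanley-Reisner scheme of an equivelar
triangulated torus. The components are counted by solving one functional
equation, and the discriminant is read off from the equation $uv+tw=0$. We also
recover the lattices, the Cayley structure and the quotient that parametrizes
Heisenberg invariant fibers.
\end{abstract}

\maketitle

\section*{Introduction}

A triangulation of the torus with all valencies equal to $6$ defines a union of
planes $X$, which is a degenerate abelian surface. Altmann and Christophersen
\cite{AC} proved that the polarized versal base space of $X$ is cut out by
binomials, in one variable $t_e$ for each edge $e$. Starting from this,
Christophersen showed that the smoothing components are precisely certain toric
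components, counted them, and identified the discriminant with the toric
boundary \cite[Corollary 4.5 and Theorem 5.4]{Chr}. This is
Theorem~\ref{main} below. Our aim is to prove it more simply.

The proof in \cite{Chr}, the only one we know of, counts the components by
solving the binomial equations orbit by orbit. It then uses binomial primary
decomposition \cite{ES}, Artin approximation and generic smoothness along
special curves. Smoothness is carried from these curves to one component by a
torus action, and from that component to the others.

We replace this by two observations. First, the number and dimension of the
components can be read from the \emph{relations} among the binomials. These are
solutions of Pexider's classical equation $f(y)+g(x)+h(x-y)=0$, so they are
affine functions (Proposition~\ref{coker}). Second, every chart of the versal
family is, away from its origin, locally a hypersurface $uv+t_ew=0$ with $w$
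invertible. This shows over the whole base at once that a fiber is singular
exactly when some $t_e$ vanishes. Krull's intersection theorem suffices to pass
from the formal charts to the actual fibers (Section~\ref{discsec}).

The descriptions of the lattices, the cone and the moduli in
\cite[Proposition 4.10, Theorems 4.14 and 6.3]{Chr} also have short proofs,
given in Sections~\ref{analysis} and \ref{moduli}. We do not revisit the results
of \cite{Chr} on generators of the Stanley-Reisner ideal, or its computations
for the seven vertex torus.

No result of \cite{Chr} is assumed. As there, the starting point is the theorem
of \cite{AC} on the versal base. The charts are also from \cite{AC}, and the
matrix $A$ and the lattices attached to it are from \cite{Chr}. The passage
between quadratic functions and bilinear forms in Section~\ref{quadsec} is
familiar from Mumford's construction of degenerating abelian varieties; see
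\cite{Mu,AN} and the survey \cite{EGS}.

We work over $\CC$ and write $H^{*}=\Hom(H,\CC^{*})$ for an abelian group $H$.

\section{Preliminaries}

\subsection{Equivelar triangulations}
Let $\TT$ be the vertex lattice of the tiling of the plane by equilateral
triangles. Choose edge vectors $\tau_1,\tau_2,\tau_3$ with sum $0$. Any two of
them form a basis of $\TT$. In cyclic order, the neighbors of $0$ are
\[
(v_0,\dots,v_5)=(\tau_1,-\tau_3,\tau_2,-\tau_1,\tau_3,-\tau_2),
\]
so $v_{a-1}+v_{a+1}=v_a$ and $v_{a+3}=-v_a$ for $a\in\ZZ_6$. Throughout,
$\{i,j,k\}=\{1,2,3\}$.

An equivelar triangulated torus $T$ is the quotient of the tiling by a
sublattice $\Gamma\subset\TT$ of finite index $n$ (see \cite{BK}). We assume
that $T$ is a simplicial complex. Its vertex set is $G=\TT/\Gamma$. Its set $E$
of edges consists of the $3n$ pairs $\{p,p+\tau_k\}$. Such an edge has
\emph{type} $k$, and its link is $\{p-\tau_i,p-\tau_j\}$. Let $d$ be the largest
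integer with $\Gamma\subseteq d\,\TT$. Then $G\simeq\ZZ_d\times\ZZ_{n/d}$ and $d$
divides $n/d$.

\subsection{Deformations}
Let $X\subset\mathbb{P}^{n-1}$ be the Stanley-Reisner scheme of $T$, with
coordinates $x_p$, $p\in G$. It is the union of the coordinate planes spanned by
the triangles. The chart $U_p=\{x_p\ne0\}$ is the affine Stanley-Reisner scheme
of a hexagon, so $X$ is Cohen-Macaulay of pure dimension $2$. We write
$\Def^a_X$ for the deformation functor of the pair $(X,\cO_X(1))$.

Germs are understood as spectra of complete local rings, and their points and
fibers are geometric ones. A \emph{smoothing component} is a component of the
base whose generic fiber is smooth. The \emph{discriminant} is the set of points
with singular fiber. We use Grothendieck's existence theorem: over a complete
local ring, a formal deformation of a projective scheme with an ample line
bundle comes from a unique projective family, and formal morphisms and formal
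maps of coherent sheaves algebraize as well.

\subsection{Cones}
A cone in $M_\RR$, for a lattice $M$, is \emph{Gorenstein} if some
$h\in\Hom(M,\ZZ)$ equals $1$ on the primitive generators of all its rays. A
\emph{Cayley structure} of length $\ell$ is a splitting $M=M''\oplus\ZZ^\ell$
for which the cone is spanned by $\ell$ lattice polytopes, one lying over each
standard basis vector of $\ZZ^\ell$.

\section{Overview}

Let $I\subset\CC[t_e:e\in E]$ be generated by the $2\times2$ minors of the
matrices
\begin{equation}\label{minors}
\begin{bmatrix}
t_{p,p+\tau_1}&t_{p,p+\tau_2}&t_{p,p+\tau_3}\\
t_{p,p-\tau_1}&t_{p,p-\tau_2}&t_{p,p-\tau_3}
\end{bmatrix},\qquad p\in G.
\end{equation}
Let $(R,\mm)$ be the completion of $\CC[t_e]/I$ at the origin, and put
$\delta=\prod_{e\in E}t_e$.

\begin{theorem}[{\cite[Theorem 6.10]{AC}}]\label{hull}
The hull of $\Def^a_X$ is isomorphic to $R$.
\end{theorem}

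The versal family $\cX\to\Spec R$ is recalled in Section~\ref{famsec}. The
\emph{main components} are the irreducible components of $V(I)$ on which
$\delta$ does not vanish identically.

Write $[e]$ and $[p]$ for the basis vectors of $\ZZ^E$ and $\ZZ^G$, and
$\epsilon_k$ for those of $\ZZ^3$. Let $M'\subset\ZZ^3\oplus\ZZ^G$ be the
sublattice, of rank $n+2$, on which the $\ZZ^G$-coordinates have sum $0$. For an
edge $e=\{p,q\}$ of type $k$ with link $\{r,s\}$ set
\[
w_e=[p]+[q]-[r]-[s],\qquad A_e=\epsilon_k+w_e\in M'.
\]
This defines a map $A:\ZZ^E\to M'$. Let $M$ be its image, $T_M=M^{*}$ the
corresponding torus, and $\sigma^\vee\subset M_\RR$ the cone spanned by the
$A_e$. Let $S$ be the spectrum of the subring of $\CC[M]$ generated by the
monomials $\chi^{A_e}$. Its normalization is
$\widetilde S=\Spec\CC[\sigma^\vee\cap M]$.

\begin{theorem}\label{main}
\begin{enumerate}
\item The discriminant of $\cX\to\Spec R$ is the set $\delta=0$.
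\item The smoothing components are exactly the main components. There are $d$ of
them. One is the toric variety $S$, of dimension $n+2$, and the others are
isomorphic to it. The discriminant of $\widetilde S$ is
$\widetilde S\setminus T_M$.
\end{enumerate}
\end{theorem}

\section{Analysis}\label{analysis}

\subsection{The number of main components}
Let $L\subset\ZZ^E$ be spanned by the exponent vectors of the minors of
\eqref{minors}, and let $\Sat L$ be its saturation. These vectors are the
differences $\partial_i(p)-\partial_j(p)$, where
\[
\partial_k(p)=[\{p,p+\tau_k\}]-[\{p-\tau_k,p\}].
\]

\begin{proposition}\label{coker}
There is an isomorphism $\ZZ^E/L\simeq\ZZ^{n+2}\oplus\ZZ_d$.
\end{proposition}

\begin{proof}
Let $P\simeq\ZZ^{2n}$ be the group of triples of functions $f_k:G\to\ZZ$ with
$f_1+f_2+f_3=0$. Then $L$ is the image of
\[
B:P\to\ZZ^E,\qquad B(f)=\sum_{p,k}f_k(p)\,\partial_k(p).
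\]
We compute the kernel of $B$ with coefficients in $\RR/\ZZ$. The coefficient of
$\{p,p+\tau_k\}$ in $B(f)$ is $f_k(p)-f_k(p+\tau_k)$. So $B(f)=0$ means that
each $f_k$ is invariant under $\tau_k$.

Lift the $f_k$ to $\TT$ and write $p=x\tau_1+y\tau_2$. Then $f_1=f_1(y)$ and
$f_2=f_2(x)$, and the invariance of $f_3=-f_1-f_2$ reads
\[
f_1(y+1)-f_1(y)=f_2(x)-f_2(x+1)\qquad\text{for all }x,y.
\]
Both sides must equal a constant $c$. Hence $f_1=\alpha+cy$ and $f_2=\beta-cx$,
and these functions descend to $G$ if and only if $dc=0$. The kernel is
therefore $(\RR/\ZZ)^2\times\ZZ_d$.

If $m_1,\dots,m_\nu$ are the non-zero entries in the Smith normal form of $B$,
the same kernel is $(\RR/\ZZ)^{2n-\nu}\times\bigoplus\ZZ_{m_l}$. Comparing
dimensions and component groups gives $\nu=2n-2$ and
$\bigoplus\ZZ_{m_l}\simeq\ZZ_d$. Finally,
$\ZZ^E/L\simeq\ZZ^{3n-\nu}\oplus\bigoplus\ZZ_{m_l}$.
\end{proof}

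\subsection{The lattice $M$}\label{quadsec}
Put $\bar M=M\cap\ZZ^3$ and $\bar G=\ZZ^3/\bar M$.

\begin{proposition}\label{quad}
There is an exact sequence $1\to G^{*}\to(M'/M)^{*}\to\bar G^{*}\to1$, and
$\bar G\simeq\Sym^2G\simeq G\times\ZZ_d$. In particular $M$ has index $n^2d$ in
$M'$.
\end{proposition}

\begin{proof}
For $\lambda:G\to\CC^{*}$ write $\nabla_x\lambda(p)=\lambda(p+x)/\lambda(p)$. A
character of $M'$ is a pair $(\mu,\lambda)$ with $\mu\in(\CC^{*})^3$ and
$\lambda(0)=1$. For $e=\{p,p+\tau_k\}$ we have
$\lambda^{w_e}=\nabla_{\tau_i}\nabla_{\tau_j}\lambda(p+\tau_k)$. So the
character is trivial on $M$ if and only if each
$\nabla_{\tau_i}\nabla_{\tau_j}\lambda$ is constant, with value $\mu_k^{-1}$.
Assume this.

For any function $f$, the $x$ with $\nabla_xf$ constant form a subgroup, on
which the constant is a character. Apply this first to
$f=\nabla_{\tau_k}\lambda$ and then to $f=\nabla_y\lambda$. It follows that
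$b(x,y)=\nabla_x\nabla_y\lambda$ is constant for all $x,y$, and that $b$ is a
symmetric bicharacter of $G$. Thus
\begin{equation}\label{cob}
\lambda(x+y)=\lambda(x)\lambda(y)\,b(x,y).
\end{equation}
Conversely, every symmetric bicharacter $b$ admits a solution of \eqref{cob}.
Indeed, as a cocycle $b$ defines an abelian extension of $G$ by the divisible
group $\CC^{*}$, and such an extension splits. The solution is unique up to
$G^{*}$, and it satisfies $\nabla_x\nabla_y\lambda=b(x,y)$.

Since $\tau_1+\tau_2+\tau_3=0$, the values $\mu_k=b(\tau_i,\tau_j)^{-1}$
determine $b$. So the map $(\mu,\lambda)\mapsto\mu$ has kernel $G^{*}$ and image
isomorphic to $(\Sym^2G)^{*}$. It is dual to the inclusion
$\bar G\subset M'/M$, so its image is $\bar G^{*}$. Lastly,
$\Sym^2(\ZZ_d\times\ZZ_{n/d})\simeq\ZZ_d\times\ZZ_d\times\ZZ_{n/d}$.
\end{proof}

\begin{corollary}\label{comps}
We have $\ker A=\Sat L$. There are $d$ main components. One is $S$, and the
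others are obtained from it by rescaling the coordinates $t_e$.
\end{corollary}

\begin{proof}
The vector
\[
m_p=A(\partial_k(p))=\sum_{l=1}^3\bigl([p+\tau_l]-[p-\tau_l]\bigr)
\]
does not depend on $k$, so $A(L)=0$. Both $\ZZ^E/L$ and $M$ have rank $n+2$,
hence $\ker A=\Sat L$.

The part of $V(I)$ where $\delta\neq0$ is the algebraic group $(\ZZ^E/L)^{*}$.
It is reduced, and by Proposition~\ref{coker} it consists of $d$ cosets of
$T_M$. The main components are the closures of these cosets, and the closure of
$T_M$ is $S$.
\end{proof}

All components of $V(I)$ are cones. They therefore pass through the origin and
stay irreducible on completion, because the completion of a standard graded
domain has that domain as its associated graded ring. So we may identify them
with the components of $\Spec R$.

\subsection{The cone}
Call the set of edges of type $k$ in one $\tau_k$-orbit a \emph{line}. There are
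$\ell=\sum_k n/|\tau_k|$ lines, where $|\tau_k|$ is the order in $G$. Let
$M''\subset M$ be spanned by the $m_p$.

\begin{proposition}
The $A_e$ are the primitive generators of $3n$ distinct rays of $\sigma^\vee$,
and $\sigma^\vee$ is Gorenstein. Sending $A_e$ to the line containing $e$ gives
an exact sequence
\[
0\to M''\to M\to\ZZ^\ell\to0 .
\]
The cone has Cayley structures of lengths $\ell$ and $3$.
\end{proposition}

\begin{proof}
For the rays we follow \cite[Lemma 4.12]{Chr}. The functional
$h=\sum\epsilon_k^{*}$ is $1$ on every $A_e$. For $e=\{p,q\}$, the functional
$2h-[p]^{*}-[q]^{*}$ takes the value $2-|e\cap e'|+|e\cap\link e'|$ on $A_{e'}$.
This is zero for $e'=e$ and positive otherwise.

The surjection $\ZZ^E\to\ZZ^\ell$ taking an edge to its line has kernel spanned
by the $\partial_k(p)$. This kernel is saturated and contains $L$, so it
contains $\ker A$. Its image under $A$ is $M''$, which proves exactness. Every
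$A_e$ maps to a basis vector, so any splitting is a Cayley structure. The same
holds for the projection $M\to\ZZ^3$.
\end{proof}

\section{Deformations}

\subsection{The charts}\label{famsec}
Fix a vertex $p$. Take a variable $y_{p,q}$ for each neighbor $q$, to lift
$x_q/x_p$, and abbreviate $y_a=y_{p,p+v_a}$ and $t_a=t_{p,p+v_a}$. The vanishing
of the minors of \eqref{minors} says that $t_at_{a+1}=t_{a+3}t_{a+4}$. Let
$\cU_p\subset\mathbb{A}^6_R$ be defined by
\begin{equation}\label{chart}
y_{a-1}y_{a+1}+t_ay_a=0,\qquad y_ay_{a+3}=t_{a+1}t_{a+2},\qquad a\in\ZZ_6 .
\end{equation}

\begin{lemma}\label{hyp}
The open set $y_a\ne0$ of $\cU_p$ is the hypersurface $uv+t_aw=0$ in
$\Spec R[u,v,w^{\pm1}]$, where $(u,v,w)=(y_{a-1},y_{a+1},y_a)$. Hence the open
set $y_ay_{a+1}\neq0$ is the torus $\Spec R[y_a^{\pm1},y_{a+1}^{\pm1}]$.
\end{lemma}

\begin{proof}
Take $a=0$. Three of the nine equations give $y_2=-t_1y_1/y_0$,
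$y_3=t_1t_2/y_0$ and $y_4=-t_5y_5/y_0$. A fourth is $y_5y_1+t_0y_0=0$. After
substitution, the other five become multiples of the minors.
\end{proof}

The next lemma is the description of the versal family found in the proof of
\cite[Theorem 6.10]{AC}. It is quoted in \cite{Chr}, and the reader may quote it
too. We include a proof so as to depend only on the statement of
Theorem~\ref{hull}, and because Section~\ref{moduli} uses the explicit gluing.

\begin{lemma}\label{family}
There is a flat projective family $\cX\to\Spec R$ with a line bundle $\cL$,
versal for $\Def^a_X$, whose restriction to $U_p$ agrees with $\cU_p$ modulo
$\mm^N$, compatibly for all $N$.
\end{lemma}

\begin{proof}
\emph{Flatness.} The equations \eqref{chart} are defined over the coordinate
ring of $2\times3$ matrices of rank at most one, which is a domain. They lower
the degree of every product of two non-adjacent variables, so the monomials
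$y_a^\alpha y_{a+1}^\beta$ span the quotient ring. These monomials have distinct
degrees for the $\TT$-grading $\deg y_a=v_a$. None is a torsion element, since
$(y_0,\dots,y_5)=(1,1,-t_1,t_1t_2,t_0t_5,-t_0)$ is a solution with non-zero
entries. So they form a basis, and $\cU_p$ is a flat deformation of $U_p$.

\emph{Gluing.} Work modulo $\mm^N$, so that the underlying spaces are those of
$X$. For an edge $\{p,q\}$ with link $\{r,s\}$, identify the two hypersurfaces
of Lemma~\ref{hyp} by
\begin{equation}\label{glue}
y_{q,p}=1/y_{p,q},\qquad y_{q,r}=y_{p,r}/y_{p,q},\qquad y_{q,s}=y_{p,s}/y_{p,q}.
\end{equation}
Non-empty triple overlaps correspond to triangles. They are the tori of
Lemma~\ref{hyp}, and on them \eqref{glue} gives the usual coordinate changes of
$\mathbb{P}^2$. So the charts glue, and the $y_{p,q}$ are the transition
functions of a line bundle lifting $\cO_X(1)$. The existence theorem now gives
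$(\cX,\cL)$.

\emph{Versality.} By Theorem~\ref{hull} this family is induced by a map
$R\to R$. A tangent vector with $t_e\ne0$ deforms $uv=0$ non-trivially, so the
map is injective on tangent spaces. It is thus a surjective endomorphism of a
noetherian ring, and hence an automorphism.
\end{proof}

\subsection{The discriminant}\label{discsec}
Only the charts are used in this section, not the gluing. We need the following
fact about a coherent sheaf $\cF$ on $\cX$:
\begin{equation}\label{krull}
\text{if $f\in R$ kills $\cF/\mm^N\cF$ for all $N$, then $f$ kills $\cF$.}
\end{equation}
Indeed, $f\cF$ vanishes at the points of $X$ by Krull's intersection theorem,
and by properness every non-empty closed subset of $\cX$ meets $X$.

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\Omega=\Omega_{\cX/R}$. Since $X$ is Cohen-Macaulay of pure dimension
$2$, so is every fiber of the flat proper family $\cX$. A fiber is therefore
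singular exactly where $\bigwedge^3\Omega\ne0$. This sheaf commutes with base
change.

Where $\delta\neq0$, the equations $y_ay_{a+3}=t_{a+1}t_{a+2}$ make all the
$y_a$ invertible. By Lemma~\ref{hyp}, $\cU_p$ is a two-dimensional torus there.
So some power $\delta^\kappa$ kills $\bigwedge^3\Omega_{\cU_p/R}$ for all $p$.
Then $\delta^\kappa$ kills $\bigwedge^3\Omega$ modulo every $\mm^N$, and by
\eqref{krull} it kills $\bigwedge^3\Omega$. Thus the fibers over $\delta\ne0$
are smooth.

Over $R'=R/(t_e)$ the hypersurface $uv+t_ew=0$ has the section
$(u,v,w)=(0,0,1)$, along which $du,dv,dw$ are a basis of the differentials. The
reductions of this section modulo the $\mm^N$ are compatible sections of $\cX$
through one closed point. As $R'$ is complete, they define a section
$\xi:\Spec R'\to\cX$. The module $\xi^{*}\Omega$ is free of rank $3$ modulo
every $\mm^N$, hence free of rank $3$. Thus every fiber over $t_e=0$ is
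singular.

(2) By (1), a component is a smoothing component if and only if $\delta$ does
not vanish identically on it. These are the main components, and
Corollary~\ref{comps} describes them. On $\widetilde S$ we have
$t_e=\chi^{A_e}$, and the $A_e$ generate $M$. So the set $\delta\ne0$ in
$\widetilde S$ is $T_M$.
\end{proof}

\begin{remark}
Completion is faithfully flat, so the theorem also holds near the origin for any
algebraic family over $V(I)$ that completes to $\cX$. The isomorphisms in (2)
are isomorphisms of base spaces. We neither claim nor need that they lift to the
families.
\end{remark}

\section{Moduli}\label{moduli}

The equations \eqref{chart} and \eqref{glue} are visibly symmetric. The group
$G$ acts by translating indices, and $\lambda\in(\CC^{*})^G$ acts by
\[
x_p\mapsto\lambda(p)x_p,\qquad
y_{p,q}\mapsto\frac{\lambda(q)}{\lambda(p)}\,y_{p,q},\qquad
t_e\mapsto\lambda^{-w_e}t_e,
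\]
where $x_p$ is the generator of $\cL$ on the chart at $p$. So $(\CC^{*})^G\rtimes
G$ acts on $(\cX,\cL)$, and points of the base in one orbit have isomorphic
polarized fibers. The subgroup $H_T$ generated by $G$ and $G^{*}$ is the
Heisenberg group of type $(d,n/d)$. It acts on the span of the $x_p$ by the
Schr\"odinger representation.

Characters of $G$ fix every $t_e$, and $G$ permutes the edges of each type
transitively. So the fixed locus of $H_T$ is the subspace
$\cM\simeq\CC^3$ of $V(I)$ on which $t_e$ depends only on the type of $e$. Every
point of $T_M$ has the form $(\mu_k\lambda^{w_e})_e$, because $M\subseteq M'$.
It therefore lies in the $(\CC^{*})^G$-orbit of a point of $\cM\cap T_M$.

\begin{lemma}\label{abelian}
The smooth fibers of $\cX$ are abelian surfaces.
\end{lemma}

\begin{proof}
The equations \eqref{chart} and \eqref{glue} are $\TT$-homogeneous. Hence
$dy_a\mapsto v_a\otimes y_a$ defines a formal, and so an algebraic, map
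$\Omega\to\TT\otimes\cO_{\cX}$. On each $\cU_p$ it is surjective where
$\delta\ne0$. By \eqref{krull} a power of $\delta$ kills its cokernel, so it
trivializes the cotangent bundle of every smooth fiber. The fibers are
connected, by semicontinuity and $h^0(\cO_X)=1$. In characteristic zero, a
connected smooth projective variety with trivial cotangent bundle is abelian
\cite{Wa}.
\end{proof}

Put $\bar\cM=\Spec\CC[\bar M\cap\RR^3_{\ge0}]$. The octant $\RR^3_{\geq 0}$ lies
in $\sigma^\vee$, since the $A_e$ of type $k$ have sum $n\epsilon_k$.

\begin{theorem}
The projection $M\to\ZZ^3$ gives an injective composite
\[
\CC[\bar M\cap\RR^3_{\ge0}]\to\CC[M\cap\sigma^\vee]\to\CC[\ZZ^3_{\ge0}],
\]
which identifies $\bar\cM$ with $\cM/\bar G^{*}$. Each point of the germ
$\bar\cM$ that lies in the torus $T_{\bar M}$ determines an isomorphism class of
$H_T$-invariant abelian surfaces in $\mathbb{P}^{n-1}$.
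\end{theorem}

\begin{proof}
The projection is the identity on $\bar M$. So the composite is the inclusion of
the span of the monomials fixed by $\bar G^{*}=(\ZZ^3/\bar M)^{*}$.

By Proposition~\ref{quad}, each $\mu\in\bar G^{*}$ extends to a character
$(\mu,\lambda)$ that is trivial on $M$. Then $\lambda$ acts on $\cM$ as $\mu$
does, so the fibers over a $\bar G^{*}$-orbit are isomorphic. Over $T_{\bar M}$
they are abelian surfaces, by Theorem~\ref{main} and Lemma~\ref{abelian}.

Finally, $H^1(X,\cO_X(1))=0$ by \cite[Theorem 2.2]{AC}, so the coordinates of
$X$ lift to global sections of $\cL$ over $\cM$. Averaging over the finite group
$H_T$ makes the lifting equivariant. These sections embed the family over $\cM$
as an $H_T$-invariant family in $\mathbb{P}^{n-1}$.
\end{proof}

\end{document}
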